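# Identifiability and estimation in latent variable models with Missing Not At Random data and unknown mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

When values are Missing Not At Random (MNAR), the complete rows follow the density of interest multiplied by an unknown function. Separating the two usually requires a model for the mechanism, or as many pivot variables as there are latent factors. We show that neither is needed in general. We consider latent variable models with Gaussian noise and an arbitrary latent law, which include probabilistic principal component analysis (PPCA), Gaussian location mixtures and deep generative models. For almost every loading matrix, the complete rows determine the data density up to the exponential of a quadratic polynomial, under every mechanism with no interaction involving all variables at once. Under the usual positivity condition, they determine it exactly. Without positivity and at a known noise level, the number of pivots needed to identify the principal subspace is exactly $\max(1,g)$, where $g$ is the dimension of the Gaussian component of the factors. Gaussian factors are thus the hardest case, and for bounded or discrete factors one pivot suffices whatever the rank. With $g+1$ pivots, we estimate the subspace and the noise level at rate $n^{-1/2}$ and select the rank consistently. The proofs rest on the fact that such mechanisms cannot move the complex zeros of the density.

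## 1 Introduction

Values are MNAR when the probability of observing them depends on what is not observed [1]. The law of the data is then not identifiable without assumptions. One would like these assumptions to say as little as possible about the missing-data mechanism, since it is rarely known.

Three kinds of assumptions are common.

- Parametric models for the mechanism can restore identifiability, although the logistic link already gives counterexamples [2].
- Graphical restrictions identify the joint law of the data and the mask nonparametrically, but must exclude self-masking, where a value drives its own missingness [3].
- Pivot (or shadow) variables, on which the mechanism does not depend, give identifiability under a completeness condition [4, 5, 6]. Li et al. [7] extend this approach to several self-masked variables. Completeness asks the pivots to capture all the variability of the missing variables. It fails, for instance, for finite Gaussian mixtures with diagonal noise.

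Sportisse, Boyer and Josse [8] proposed to rely on latent structure instead. For PPCA with $r$ Gaussian factors, they establish identifiability under self-masking with known links. For general mechanisms they build estimators from $r$ pivots. Their covariance estimators are consistent in the limit of vanishing noise, and the rank and the noise level are taken as known. Deep latent variable models are now fitted to MNAR data as well [9], with guarantees that require auxiliary variables [10] or exclude self-masking [11]. Morikawa et al. [12] identify Gaussian laws from the tails of the complete cases, and treat some mixtures under further restrictions. These works leave open whether latent structure can identify a nonparametric data law when the mechanism is unknown and completeness fails.

**Contributions.** We let the latent variables have any law, and the mechanism be any product of functions that each ignore at least one variable.

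- We prove that the law of the data is generically identifiable from the complete rows under positivity (Theorem 2). This covers every missingness graph in which no indicator has all the variables as parents. The graph need not be known, and self-masking is allowed. Without positivity, at most a finite-dimensional ambiguity remains. It disappears under independent self-masking (Proposition 3).
- We determine the exact number of pivots needed to identify the principal subspace (Theorem 4). It is governed by the Gaussian component of the factors, not by the rank.
- We give an explicit $\sqrt n$-consistent estimator of the subspace and of the noise level, which also selects the rank (Theorem 5). The mechanism need only be measurable. We also estimate the whole law consistently for bounded signals (Proposition 6).

The closest argument to ours is due to Gassiat, Le Corff and Lehéricy [13], in deconvolution with unknown noise. They separate an entire characteristic function from a product of two unknown factors, using its zeros and Hadamard's theorem. We apply this idea to the density itself. Here no tail condition is needed, the unknown factors may overlap, and the condition on the zeros turns out to be generic. Our treatment of bounded signals is a form of identification at infinity [14]. The identifying power of non-Gaussianity is familiar from independent and non-Gaussian component analysis [15, 16].

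## 2 Latent variable models with informative missing values: identifiability

**Setting.** The $n$ rows of the data are independent copies of a vector in $\mathbb R^p$, $p\ge2$, given by
$$
Y=X+\epsilon,\qquad X=\alpha+B^\top W,\qquad \epsilon\sim\mathcal N(0,\Psi). \tag{1}
$$
Here $B\in\mathbb R^{r\times p}$, $\Psi$ is positive definite, and $W\in\mathbb R^r$ is independent of $\epsilon$. The law of $W$ is arbitrary and no moment is assumed. All these quantities are unknown.

PPCA corresponds to $W\sim\mathcal N(0,I_r)$ and $\Psi=\sigma^2I$, and a finite mixture to a discrete $W$. In a deep generative model with constant output covariance, $W$ is the last hidden layer, and $r$ may exceed $p$. We call $X$ the *signal*, and the density $f$ of $Y$ a *Gaussian convolution*.

Let $\Omega\in\{0,1\}^p$ be the mask, with $\Omega_j=1$ when $Y_j$ is observed, and set
$$
\pi(y)=\mathbb P(\Omega_1=\dots=\Omega_p=1\mid Y=y).
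$$
We always assume $\int f\pi>0$. The *complete-case law* has density $f\pi/\int f\pi$. Writing $y_{-j}$ for $y$ without its $j$th coordinate, we use two assumptions.

**A1.** (No interaction of full order.) $\pi(y)=\prod_{j=1}^p\pi_j(y_{-j})$ for some measurable functions $\pi_j\geq 0$.

**A2.** (Positivity.) $\inf_y\pi(y)>0$.

A1 holds if a single variable, possibly unknown, does not affect $\pi$. It also holds if the law of $\Omega$ given $Y$ factorizes along a directed acyclic graph in which no indicator has all of $Y_1,\dots,Y_p$ as parents. The positivity condition A2 is also used in [7, 11].

**Model identifiability.** A Gaussian convolution extends to an entire function on $\mathbb C^p$. Its zero set is a countable, possibly empty, union of irreducible complex hypersurfaces, which we call its *components*.

**Definition 1 (Free density).** The density $f$ is *free along* $v\in\mathbb R^p\setminus\{0\}$ if none of its components is invariant under all translations by $tv$, $t\in\mathbb C$. It is *free* if it is free along each coordinate vector $e_1,\dots,e_p$.

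Gaussian densities have no zeros, so they are free.

**Theorem 2 (Identifiability from complete rows).**

(a) *For every law of $W$ and every $\alpha$ and $\Psi$, the density $f$ is free for Lebesgue-almost every $B$.*

*Let $(f,\pi)$ and $(f',\pi')$ be two models of the form (1) that satisfy A1 and have the same complete-case law. Their latent dimensions, latent laws and noise covariances may differ.*

(b) *If $f$ and $f'$ are free, then $f'=e^qf$ for a polynomial $q$ of degree at most two.*

(c) *If moreover both mechanisms satisfy A2, then $f'=f$.*

(d) *Suppose that both signals are bounded and both mechanisms satisfy A2. Suppose also that*
$$
\text{for each } j,\ \ x\mapsto e_j^\top\Psi^{-1}x \ \text{ has a unique maximizer on the support of } X. \tag{2}
$$
*Then $f'=f$, with no further condition on $f'$. For every bounded $W$, condition (2) holds for almost every $B$.*

The proof is given in Appendix A. The exceptional set of loadings depends on the law of $W$ and on $\Psi$, but not on the mechanism. Only the complete-case law is used, so the theorem also applies to selected samples in which the discarded rows are not even counted. Once $f$ is identified, so are the conditional expectations on which the imputation method of [8] is based.

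The proof allows the coordinate vectors to be replaced by any set $\mathcal D$ of directions, with $\mathcal D$ countable in the two "almost every" statements. For example, suppose that the signal is bounded and its support has a strictly convex hull. Then (d) applies to all products $\pi(y)=\prod_lF_l(a_l^\top y)$, with unknown links $F_l$ and unknown vectors $a_l$ that may involve every variable.

For self-masking, the incomplete rows make positivity unnecessary. The next result extends [8, Proposition 1] to unknown links and arbitrary latent laws, with all variables masked.

**Proposition 3 (Self-masking).** *Let $\Psi$ be diagonal, let $r<p$, and let the support of $W$ have at least three points. Suppose that the $\Omega_j$ are independent given $Y$, with $\mathbb P(\Omega_j=1\mid Y)=F_j(Y_j)$ for measurable functions $F_j$ that are not almost everywhere zero. For almost every $B$, the law of the observed data determines $f$ and the $F_j$ among all models with a free density and a mechanism of this form.*

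The proof is given in Appendix B.

**The number of pivot variables.** We now take $\Psi=\sigma^2I$ and $r<p$, and assume that $W$ is not confined to an affine hyperplane. The target of PCA is the *principal subspace* $V$, the row space of $B$. A set $\mathcal J$ of $s$ indices is a set of *pivots* if $\pi(y)$ does not depend on $y_{\mathcal J}$. The mechanism is otherwise arbitrary.

The *Gaussian rank* $g$ of $W$ is the largest integer such that, after an invertible linear change of coordinates, $W=(\xi,\eta)$ with $\xi\in\mathbb R^g$ Gaussian and independent of $\eta$. Thus $g=r$ in PPCA, while $g=0$ whenever $W$ is bounded, discrete or nonnegative.

**Theorem 4 (Exact number of pivots).** *Let $p\ge r+g+1$. For almost every $B$, the following statements hold without A2. In (a) and (b), the competitor $(f',\pi')$ is any model with isotropic noise and at most $r$ factors that has the same complete-case law as $(f,\pi)$. Its latent law and loadings are arbitrary.*

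(a) *If $g=0$ and both mechanisms satisfy A1, then $V'=V$.*

(b) *Let $\mathcal J$ be a set of $s$ pivots for both mechanisms. If $s\ge\max(1,g)$ and $\sigma'=\sigma$, then $V'=V$. If $s\ge g+1$, then $V'=V$ and $\sigma'=\sigma$.*

(c) *Let $|\mathcal J|=s<\max(1,g)$. There is a density $f'$ with the same latent law and noise level as $f$, but with $V'\neq V$, and there are mechanisms for $f$ and $f'$ under which the observed data have the same law. In both mechanisms $Y_{\mathcal J}$ is always observed, and the mask is independent of $Y_{\mathcal J}$ given the other variables.*

The proof is given in Appendix C. The $r$ pivots of [8] are therefore necessary for Gaussian factors, and only for them when $r\geq2$. Statements (a) and (b) also identify $r$ as the smallest rank compatible with the data.

## 3 Estimators with theoretical guarantees

### 3.1 Toy example: two factors and one pivot

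Let $p=3$, $\alpha=0$ and $\sigma=1$. Let $W$ consist of two independent random signs, and let $B$ have orthogonal rows $b_1,b_2$. Then
$$
f(y)\propto e^{-|y|^2/2}\cosh(b_1^\top y)\cosh(b_2^\top y).
$$
If $Y_1$ is a pivot and $\pi>0$, the complete rows reveal $\partial_1\log f=\partial_1\log(f\pi)$. Hence they reveal
$$
\nabla\partial_1\log f(y)=-e_1+\frac{b_{11}\,b_1}{\cosh^2(b_1^\top y)}+\frac{b_{21}\,b_2}{\cosh^2(b_2^\top y)}.
$$
If $b_{11}b_{21}\ne0$, the variations of this vector with $y$ span both loading directions. For Gaussian factors the same vector would be constant. The estimator below first collects the directions in which a column of the Hessian varies. It then completes them using the constant part of the pivot columns.

### 3.2 Estimation of the principal subspace, the rank and the noise level

We keep the setting of Theorem 4 and assume the following.

**A3.** A set $\mathcal J$ of $s$ pivots is known, with $g+1\le s\le p-r$, and $\pi$ is bounded away from zero on a known cube $Q$.

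After translating and rescaling, $Q=[-1,1]^p$. Fix a smooth probability density $\psi_0$ with compact support inside $Q$. Let $(M_l)_{l\ge1}$ list the nonconstant monomials, and set $\psi_l=c_l\psi_0\,(M_l-\int\psi_0M_l)$. The constants $c_l>0$ are chosen so that $\sum_l\|\psi_l\|_{C^2}^2<\infty$. Write $y^{j\leftarrow t}$ for $y$ with its $j$th coordinate replaced by $t$, and $P_E$ for the orthogonal projector onto $E$.

**Algorithm 1.**

1. For each $j\in\mathcal J$ and each complete row $Y\in Q$, draw $\tau$ uniformly on $[-1,1]$ and a fair coin $Z\in\{0,1\}$. Record $(y,t)=(Y,\tau)$ if $Z=1$, and $(y,t)=(Y^{j\leftarrow\tau},Y_j)$ if $Z=0$.
2. Regress $Z$ by least squares on the polynomials in $(y,t)$ of degree at most $k=\lceil\log^2n\rceil$ in each variable. Clip the fit to $[1/n,1-1/n]$ and call it $\hat\eta_j$.
3. For $l\geq0$, compute the vectors
$$
\hat m_{jl}=\tfrac12\int_{Q\times[-1,1]}(\nabla\partial_j\psi_l)(y)\,\operatorname{logit}\hat\eta_j(y,t)\,dy\,dt .
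$$
4. Fix $j_1\in\mathcal J$. Let $\hat N$ be spanned by the eigenvectors of $\sum_{l\ge1}\hat m_{j_1l}\hat m_{j_1l}^\top$ with eigenvalue above $n^{-1/4}$.
5. Let $\hat A(\lambda)$ be the $p\times s$ matrix with columns $(I-P_{\hat N})(\hat m_{j0}+\lambda e_j)$, $j\in\mathcal J$. Choose $\hat\lambda\in\mathbb R$ to minimize its $s$th singular value.
6. Set $\hat\sigma^2=1/\hat\lambda$. Let $\hat V$ be spanned by $\hat N$ and the left singular vectors of $\hat A(\hat\lambda)$ with singular value above $n^{-1/4}$.

Step 1 cancels the mechanism in the manner of pairwise pseudo-likelihood [17]. The algorithm uses none of $r$, $g$, $\sigma$ or $\pi$.

**Theorem 5 (Parametric rate).** *For every law of $W$, for almost every $B$ and for every mechanism satisfying A3, as $n\to\infty$,*
$$
\mathbb P(\dim\hat V=r)\to1,\qquad \|P_{\hat V}-P_V\|+|\hat\sigma^2-\sigma^2|=O_{\mathbb P}(n^{-1/2}).
$$

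The proof is given in Appendix D. The noise level is fixed, and the rate is the one available with complete data.

### 3.3 Estimation of the whole law

Fix $R>1$. Let $\Theta$ be the set of models with $|X|\le R$ and $R^{-1}I\preceq\Psi\preceq RI$, whose mechanism belongs to one of two classes:

- $\pi$ is measurable, takes values in $[1/R,1]$ and does not depend on $y_1$;
- $\pi$ satisfies A1 with $R$-Lipschitz factors taking values in $[1/R,1]$.

Let $(\hat f,\hat\pi)$ minimize over $\Theta$, to within $1/n$, the bounded Lipschitz distance between the measures $f(y)\pi(y)\,dy$ and $n^{-1}\sum_{i\text{ complete}}\delta_{Y_i}$.

**Proposition 6 (Consistency).** *If the true model lies in $\Theta$ and satisfies (2), then $\int|\hat f-f|\to0$ almost surely.*

The proof is given in Appendix D.

## 4 Counterexamples

None of the hypotheses of Theorem 2 can simply be dropped. In each example below, all entries of a row go missing together, so $f\pi=f'\pi'$ implies that the observed data have the same law. Unless stated otherwise, we take $\pi=f'/(f+f')$ and $\pi'=f/(f+f')$. These mechanisms satisfy A2 whenever $\log(f'/f)$ is bounded.

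**Assumption A1.** Take any nonconstant bounded signal satisfying (2). Obtain $f'$ by reweighting its law with a nonconstant factor between $1/2$ and $2$. Both signals satisfy (2), A2 holds, and $f'\ne f$.

**Assumption A2.** For any $f$, take $\pi(y)=e^{-y_1^2}$, $f'\propto f\pi$ and $\pi'=\int f\pi$. Then $f'$ is a Gaussian convolution with the same zeros as $f$, and both mechanisms satisfy A1.

**Freeness.** Let $\Psi$ be diagonal, and let $X_1$ be nonconstant and independent of $X_{-1}$. Reweighting the law of $X_1$ as in the first example makes $\log(f'/f)$ a bounded nonconstant function of $y_1$. So A1 and A2 hold, and $f'\neq f$.

**Freeness of the competitor for unbounded signals.** Let $W$ be standard Gaussian and $\operatorname{rank}B\ge2$. Then $X$ given $Y=y$ is Gaussian, with fixed covariance and mean $\alpha+K(y-\alpha)$, where $\operatorname{rank}K\ge2$. Choose $w$ with $w^\top K\ne0$ and $w^\top Ke_p=0$, and reweight the law of $X$ by $1+\frac12\cos(w^\top x)$. This gives $f'/f\propto1+\kappa\cos(w^\top Ky+b)$ for some $b$ and some $0<\kappa\le\frac12$. The ratio does not depend on $y_p$, so A1 and A2 hold, although $f$ is free and $f'\neq f$.

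## Conclusion

Gaussian noise and generic loadings identify a nonparametric latent variable model under a large class of unknown MNAR mechanisms. The number of pivots needed for PCA is set by the Gaussian component of the factors alone.

Several questions remain. Our results concern a fixed dimension and need complete rows, and we have not tested the estimators numerically. We give no rate for estimating the whole law. The case of $s=g\ge1$ pivots with unknown noise level is also left open.

## References

[1] D. Rubin. Inference and missing data. *Biometrika*, 1976.

[2] W. Miao, P. Ding, Z. Geng. Identifiability of normal and normal mixture models with nonignorable missing data. *JASA*, 2016.

[3] R. Nabi, R. Bhattacharya, I. Shpitser. Full law identification in graphical models of missing data: completeness results. *ICML*, 2020.

[4] G. Tang, R. Little, T. Raghunathan. Analysis of multivariate missing data with nonignorable nonresponse. *Biometrika*, 2003.

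[5] X. D'Haultfœuille. A new instrumental method for dealing with endogenous selection. *J. Econometrics*, 2010.

[6] W. Miao, E. Tchetgen Tchetgen. Identification and inference with nonignorable missing covariate data. *Statistica Sinica*, 2018.

[7] Y. Li, W. Miao, I. Shpitser, E. Tchetgen Tchetgen. A self-censoring model for multivariate nonignorable nonmonotone missing data. *Biometrics*, 2023.

[8] A. Sportisse, C. Boyer, J. Josse. Estimation and imputation in probabilistic principal component analysis with missing not at random data. arXiv:1906.02493.

[9] N. Ipsen, P.-A. Mattei, J. Frellsen. not-MIWAE: deep generative modelling with missing not at random data. *ICLR*, 2021.

[10] C. Ma, C. Zhang. Identifiable generative models for missing not at random data imputation. *NeurIPS*, 2021.

[11] H. Xie, F. Xue, X. Wang. Identifiable deep latent variable models for MNAR data. arXiv:2603.24771.

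[12] K. Morikawa, Y. Kano, S. Sugasawa. On ignorability beyond missing at random: completion-invariant missingness for nonmonotone missing data. arXiv:2611.16278.

[13] É. Gassiat, S. Le Corff, L. Lehéricy. Deconvolution with unknown noise distribution is possible for multivariate signals. *Annals of Statistics*, 2022.

[14] G. Chamberlain. Asymptotic efficiency in semi-parametric models with censoring. *J. Econometrics*, 1986.

[15] P. Comon. Independent component analysis, a new concept? *Signal Processing*, 1994.

[16] G. Blanchard, M. Kawanabe, M. Sugiyama, V. Spokoiny, K.-R. Müller. In search of non-Gaussian components of a high-dimensional distribution. *JMLR*, 2006.

[17] K.-Y. Liang, J. Qin. Regression analysis under non-standard situations: a pairwise pseudolikelihood approach. *JRSS B*, 2000.

[18] E. M. Chirka. *Complex Analytic Sets*. Kluwer, 1989.

[19] W. Newey. Convergence rates and asymptotic normality for series estimators. *J. Econometrics*, 1997.

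## Appendix A. Proof of Theorem 2

We work with a set $\mathcal D$ of nonzero directions. Assumption A1 then means that $\pi$ is a finite product of nonnegative measurable functions, each invariant along some $v\in\mathcal D$. "Free" means free along every $v\in\mathcal D$.

### A.1 Zeros of a Gaussian convolution

Let $G$ be the law of $X$ and $\varphi_\Psi$ the noise density. For real $y$ and $u$,
$$
|\varphi_\Psi(y+iu)|=\varphi_\Psi(y)\,e^{u^\top\Psi^{-1}u/2}.
$$
Hence $f(z)=\int\varphi_\Psi(z-x)\,G(dx)$ is entire, positive on $\mathbb R^p$, and satisfies $|f(z)|\le Ce^{C|z|^2}$.

We use the following standard facts [18].

- The zero set of a nonzero entire function is a locally finite union of irreducible hypersurfaces. Off a subset of dimension at most $p-2$, it is smooth and coincides locally with one of them.
- An analytic set containing a nonempty open piece of an irreducible hypersurface contains all of it.
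- A nonzero meromorphic function has a well-defined order along each irreducible hypersurface. If all its orders vanish, it is entire and has no zeros.

For an irreducible hypersurface $\Gamma$, let
$$
U_\Gamma=\{v\in\mathbb R^p:\Gamma+tv=\Gamma\text{ for all }t\in\mathbb C\}.
$$
This is a linear subspace, and it is proper because $\Gamma\ne\mathbb C^p$. Invariance can be checked locally:

$(\ast)$ *If $z+tv\in\Gamma$ for all $z$ in a nonempty open piece of $\Gamma$ and all small $t\in\mathbb C$, then $v\in U_\Gamma$.*

Indeed, for small $t$ the analytic set $\Gamma-tv$ contains that piece, hence contains $\Gamma$. Iterating gives every $t$.

**Lemma 7.** *Let $F\not\equiv0$ be meromorphic on $\mathbb C^p$, let $m\ge1$ and $v_1,\dots,v_m\in\mathbb R^p$. Suppose that $\partial_{v_1}\cdots\partial_{v_m}\log F$ is entire. If $F$ has order $\kappa\ne0$ along $\Gamma$, then $v_l\in U_\Gamma$ for some $l$.*

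*Proof.* Near a generic point of $\Gamma$, write $F=\rho^\kappa u$. Here $u$ is holomorphic without zeros, $d\rho\ne0$, and $\{\rho=0\}$ is a connected piece of $\Gamma$. By induction on $m$,
$$
\partial_{v_1}\cdots\partial_{v_m}\log F=\kappa(-1)^{m-1}(m-1)!\,\frac{\prod_l\partial_{v_l}\rho}{\rho^m}+\frac{\text{holomorphic}}{\rho^{m-1}} .
$$
The left side is holomorphic, so $\prod_l\partial_{v_l}\rho$ vanishes on $\{\rho=0\}$. This set is a connected complex manifold, so one factor $\partial_{v_l}\rho$ vanishes identically on it. The constant vector field $v_l$ is then tangent to the piece, and $(\ast)$ applies. ∎

**Lemma 8.** *If two Gaussian convolutions $f,f'$ have the same order along every irreducible hypersurface, then $\log f'-\log f$ is a polynomial of degree at most two on $\mathbb R^p$.*

*Proof.* The ratio $f'/f$ is entire without zeros. For real $y$ and $v$, the functions $t\mapsto f(y+tv)$ and $t\mapsto f'(y+tv)$ are therefore nonzero entire functions with the same zeros, counted with multiplicity. Both have growth order at most two. By Hadamard's factorization theorem, their ratio is the exponential of a polynomial of degree at most two. So every third directional derivative of $\log f'-\log f$ vanishes. ∎

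**Lemma 9.** *Let $(f,\pi)$ and $(f',\pi')$ have the same complete-case law. Suppose $\pi=\prod_{l=1}^m\pi_l$ and $\pi'=\prod_{l=1}^m\pi_l'$, where $\pi_l$ and $\pi'_l$ are invariant along $v_l$. Then*
$$
\partial_{v_1}\cdots\partial_{v_m}\log(f'/f)=0. \tag{3}
$$
*If $f$ is free along $v_1,\dots,v_m$, then the order of $f'$ is at least that of $f$ along every irreducible hypersurface.*

*Proof.* Put $L=\log(f'/f)$. There is a bounded set $E$ of positive measure on which $f'\pi'=cf\pi>0$ for a constant $c$. On $E$,
$$
L=\log c+\sum_l(\log\pi_l-\log\pi'_l).
$$
For $t\in\mathbb R^m$ and $A\subseteq\{1,\dots,m\}$, write $t_A=\sum_{l\in A}t_lv_l$, and define
$$
D(y,t)=\sum_A(-1)^{|A|}L(y+t_A).
$$
Suppose that all the points $y+t_A$ lie in $E$. Then $D(y,t)=0$, because the $l$th term cancels between $A$ and $A\triangle\{l\}$.

By continuity of translations in $L^1$, the set of such $y$ has positive measure for every small $t$. So the real-analytic function $D$ vanishes on a set of positive measure in $\mathbb R^{p+m}$, hence everywhere. Differentiating in $t_1,\dots,t_m$ at $0$ gives (3), which extends to $\mathbb C^p$.

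If $f'/f$ had negative order along some $\Gamma$, then $\Gamma$ would be a component of $f$. By Lemma 7 it would be invariant along some $v_l$, contradicting freeness. ∎

### A.2 Proof of (a)

Write $B=C\Psi^{1/2}$, and let $h_C$ be the density of $C^\top W+\mathcal N(0,I)$. Then $f$ is free along $v$ if and only if $h_C$ is free along $w=\Psi^{-1/2}v$. Fix $w\ne0$, and let $\mathcal B$ be the set of $C$ for which this fails.

The set $\mathcal B$ is measurable. Indeed, by $(\ast)$, $C\in\mathcal B$ if and only if there is a holomorphic map $\gamma$ from the unit polydisc of $\mathbb C^{p-1}$ to $\mathbb C^p$, with injective differential at $0$, such that $h_C(\gamma(\zeta)+tw)=0$ for all $\zeta$ and $t$. The map $(C,z)\mapsto h_C(z)$ is continuous by dominated convergence. So $\mathcal B$ is the projection of a Borel subset of a Polish space, and is universally measurable.

For orthogonal $O$ we have $h_{CO}(y)=h_C(Oy)$. Thus $CO\in\mathcal B$ if and only if $Ow\in\bigcup_\Gamma U_\Gamma$, where $\Gamma$ ranges over the components of $h_C$. This is a countable union of proper subspaces. For each $C$, the event therefore has probability zero when $O$ is Haar distributed.

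The standard Gaussian measure on $\mathbb R^{r\times p}$ is invariant under $C\mapsto CO$. By Fubini's theorem, $\mathcal B$ is a null set. A union over the countably many directions concludes. ∎

### A.3 Proof of (b) and (c)

List the directions used by the two mechanisms, inserting factors equal to $1$ where needed. Applying Lemma 9 both ways shows that $f$ and $f'$ have the same orders. Lemma 8 then gives (b).

Under A2, the ratio $f'/f=c\pi/\pi'$ is bounded above and below. The polynomial $q$ is then bounded, hence constant, and $f'=f$ because both are densities. ∎

### A.4 Proof of (d)

Let $\tilde G(dx)=e^{-x^\top\Psi^{-1}x/2}G(dx)$, so that
$$
f(z)\propto e^{-z^\top\Psi^{-1}z/2}\int e^{z^\top\Psi^{-1}x}\,\tilde G(dx). \tag{4}
$$

We first show that a bounded signal gives a density free along $v$ whenever $v^\top\Psi^{-1}x$ has a unique maximizer $x^*$ on its support. Otherwise there is $z\in\mathbb C^p$ with $f(z+tv)=0$ for all real $t$. By (4), $\int e^{z^\top\Psi^{-1}x}G_t(dx)=0$, where $G_t$ is the probability measure proportional to $e^{tv^\top\Psi^{-1}x}\tilde G(dx)$. As $t\to+\infty$, $G_t$ converges weakly to $\delta_{x^*}$. This yields $e^{z^\top\Psi^{-1}x^*}=0$, which is impossible. So (2) implies that $f$ is free.

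Next, (4) gives, for $w\in\mathbb R^p$ and $t\to+\infty$,
$$
\log f(tw)=-\tfrac{t^2}2\,w^\top\Psi^{-1}w+t\max_{x\in\operatorname{supp}G}w^\top\Psi^{-1}x+o(t),
$$
and likewise for $f'$. Under A2, $\log(f'/f)$ is bounded. Hence $\Psi'=\Psi$, and the two supports have the same convex hull. Condition (2) depends only on $\Psi$ and on this hull. So $f'$ is free as well, and (c) applies.

Finally, let $W$ be bounded. The convex function $b\mapsto\max_{w\in\operatorname{supp}W}b^\top w$ is differentiable almost everywhere, and the maximizer is unique wherever it is differentiable. Taking $b=B\Psi^{-1}v$ shows that (2) holds for almost every $B$. ∎

## Appendix B. Proof of Proposition 3

For almost every $B$, the density $f$ is free, each $X_{-j}$ determines $W$, and the support of each $X_j$ has at least three points. Let $(f',F')$ be a competitor. By Theorem 2(b), $f'=e^qf$.

For $A\subseteq\{1,\dots,p\}$, let $f_A$ be the marginal density of $Y_A$. The observed data determine the density $f_A\prod_{j\in A}F_j$ of $Y_A$ on the event that all of $Y_A$ is observed. Use this for the full set, for $\{j\}$ and for its complement. On a set of positive measure, and hence everywhere by analyticity,
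$$
\frac{f'(y)}{f(y)}=h_j(y_j)\,\frac{f'_{-j}(y_{-j})}{f_{-j}(y_{-j})},\qquad h_j=\frac{f'_j}{f_j}. \tag{5}
$$
So $\log h_j$ is a polynomial of degree at most two. Multiplying (5) by $f$ and integrating over $y_j$ gives $\mathbb E[h_j(Y_j)\mid Y_{-j}]=1$.

Put $\bar h(x)=\mathbb E\,h_j(x+\epsilon_j)$. Since $\Psi$ is diagonal, $\mathbb E[\bar h(X_j)\mid Y_{-j}]=1$. Gaussian convolution is injective on finite signed measures, so $\mathbb E[\bar h(X_j)\mid X_{-j}]=1$. As $X_{-j}$ determines $X_j$, we get $\bar h(X_j)=1$ almost surely.

Write $h_j(y)=e^{ay^2+by+c}$. Finiteness of $\bar h(X_j)$ forces $2a\Psi_{jj}<1$, and then
$$
\log\bar h(x)=\frac{ax^2+bx}{1-2a\Psi_{jj}}+\text{const}.
$$
This polynomial has three roots, so $a=b=0$ and $h_j=1$. By (5), $f'/f$ depends on none of the $y_j$. Thus $f'=f$, and then $F'_j=F_j$ almost everywhere. ∎

## Appendix C. Proof of Theorem 4

### C.1 The non-Gaussian subspace

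Let $H(y)=\nabla^2\log f(y)$ and $T(y)=\operatorname{Cov}(X\mid Y=y)$. Differentiating (4) gives $H=-\Psi^{-1}+\Psi^{-1}T\Psi^{-1}$. For isotropic noise,
$$
H(y)=-\sigma^{-2}I+\sigma^{-4}T(y). \tag{6}
$$
The range of $T(y)$ lies in $V$, and equals $V$ when $W$ is not confined to a hyperplane. Set $T_0=T(\alpha)$, and define
$$
U=\{u\in\mathbb R^p: H(y)u\text{ does not depend on }y\},\qquad N=U^\perp .
$$
By symmetry, $N$ is spanned by the ranges of the matrices $H(y)-H(y')$. In particular $N\subseteq V$.

**Lemma 10.** *Suppose that the noise is isotropic.*

(i) *$U=\bigcap_\Gamma U_\Gamma$, where $\Gamma$ ranges over the components of $f$. An empty intersection is $\mathbb R^p$.*

(ii) *If $f$ is free along $v$ and $u^\top H(y)v$ is constant in $y$, then $u\in U$.*

(iii) *If $B$ has rank $r$ and $W$ is not confined to a hyperplane, then $\dim N=r-g$.*

*Proof.* (i) If $u\in U$, then $\partial_u\log f$ is affine. Lemma 7 with $m=1$ gives $u\in U_\Gamma$ for every $\Gamma$.

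Conversely, let $u$ lie in every $U_\Gamma$. For real $t$, the functions $f$ and $f(\cdot+tu)$ have the same orders. By Lemma 8, all third derivatives of $\log f$ are invariant along $u$. For each $w$, the function $\partial_w^2\partial_u\log f$ is therefore a constant $c_w$, and
$$
w^\top H(y+tu)w=w^\top H(y)w+c_wt .
$$
By (6), the left side is at least $-|w|^2/\sigma^2$ for all real $t$. So $c_w=0$ for every $w$. Thus $\partial_u\log f$ is affine, that is, $u\in U$.

(ii) By Lemma 7 with $m=2$, each component is invariant along $u$ or along $v$. Freeness excludes $v$, and (i) concludes.

(iii) By the definition of $g$, we can write $X=X_0+X_1$, with $X_1$ Gaussian and independent of $X_0$, and with $X_0$ in a subspace $V_0$ of dimension $r-g$. Absorb $X_1$ into the noise, whose covariance becomes $\Psi_1$. The general formula for $H$ gives $N\subseteq\Psi_1^{-1}V_0$. Hence $\dim N\le r-g$.

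For the reverse inequality, take $\alpha=0$. Let $U_0=U\cap V$, which has dimension $d=r-\dim N$, and let
$$
U_1=\{w\in V:w^\top T_0u=0\text{ for all }u\in U_0\}.
$$
Since $T_0$ is positive definite on $V$, we have $V=U_0\oplus U_1$.

Let $\Lambda$ be the cumulant generating function of $\tilde G$, normalized to mass one. Then $\nabla^2\Lambda(z)=T(\sigma^2z)$, so $\nabla^2\Lambda(z)u=T_0u$ for $u\in U_0$. Integrating, for $u\in U_0$ and $w\in U_1$,
$$
\Lambda(u+w)=\Lambda(w)+u^\top\nabla\Lambda(0)+\tfrac12u^\top T_0u .
$$
Let $\xi$ and $\eta$ be the inner products of $X$ with bases of $U_0$ and $U_1$. They are linear coordinates on $V$. Under $\tilde G$, the vector $\xi\in\mathbb R^d$ is nondegenerate Gaussian and independent of $\eta$.

Since $G\propto e^{|x|^2/2\sigma^2}\tilde G$, we obtain $G(d\xi,d\eta)=e^{q(\xi,\eta)}\,d\xi\,\nu(d\eta)$ for a quadratic polynomial $q$ and a measure $\nu$. As $G$ has finite mass, $q$ is strictly concave in $\xi$. So under $G$, the law of $\xi$ given $\eta$ is Gaussian, with fixed covariance and mean $K\eta+b$. Then $\xi-K\eta$ is Gaussian and independent of $\eta$, which gives $g\ge d$. ∎

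**Lemma 11.** *For almost every $B$, the matrix $B$ has rank $r$ and the following hold:*

- **G1.** *$f$ is free;*
- **G2.** *any $p-r$ of the vectors $e_j$ are linearly independent modulo $V$;*
- **G3.** *$N+\operatorname{span}\{T_0e_j:j\in\mathcal J\}=V$ whenever $|\mathcal J|\ge g$.*

*Proof.* G1 is Theorem 2(a). Replacing $B$ by $BO$, with $O$ orthogonal, replaces $V$, $N$ and $T_0$ by $O^\top V$, $O^\top N$ and $O^\top T_0O$. So G2 and G3 for $BO$ are the same statements for $B$, with $Oe_j$ in place of $e_j$.

For Haar-distributed $O$, the span of $\{Oe_j:j\in\mathcal J\}$ is a uniform random subspace. Almost surely it meets $V$ only at $0$ if $|\mathcal J|\le p-r$. The map $w\mapsto T_0w \bmod N$ sends $\mathbb R^p$ onto $V/N$, which has dimension $g$. Almost surely it remains onto when restricted to the random subspace, if $|\mathcal J|\ge g$.

Both are Borel conditions on $B$, and we conclude by Fubini's theorem as in Appendix A.2. ∎

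### C.2 Proof of (a) and (b)

In both cases the mechanisms satisfy A1. By G1 and Lemma 9, every component of $f$ is a component of $f'$. Lemma 10(i) gives $U'\subseteq U$, so
$$
N\subseteq N'\subseteq V'. \tag{7}
$$
If $g=0$, then $N=V$. Since $\dim V'\le r$, this proves (a).

For (b), Lemma 9 with $m=1$ gives $\partial_j\log f'=\partial_j\log f$ for $j\in\mathcal J$. Hence $H'(\alpha)e_j=H(\alpha)e_j$, and (6) yields
$$
(\sigma'^{-2}-\sigma^{-2})\,e_j+\sigma^{-4}T_0e_j=\sigma'^{-4}T'(\alpha)e_j\in V',\qquad j\in\mathcal J. \tag{8}
$$
If $\sigma'=\sigma$ and $s\ge g$, then (7), (8) and G3 give $V\subseteq V'$, so $V'=V$.

Suppose now that $s\ge g+1$ and $\sigma'\ne\sigma$. Since $g+1\le p-r$, G2 shows that any $g+1$ of the vectors in (8) are independent modulo $V$, hence modulo $N$. By (7), $\dim V'\ge(r-g)+(g+1)>r$, a contradiction. So $\sigma'=\sigma$, and the previous case applies. ∎

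### C.3 Proof of (c)

Take $\alpha=0$. Suppose first that $s<g$, and set
$$
E=N+\operatorname{span}\{e_j,\ T_0e_j:j\in\mathcal J\}.
$$
By G2, $E\cap V=N+\operatorname{span}\{T_0e_j:j\in\mathcal J\}$. This space has dimension at most $r-g+s<r$. So $V\not\subseteq E$, that is, $E^\perp\not\subseteq V^\perp$. Also $\dim(E+V)=r+s<p$, so $E^\perp\not\subseteq V$.

A vector space is not the union of two proper subspaces. Hence there is a unit vector $w\in E^\perp$ outside $V\cup V^\perp$. The reflection $O=I-2ww^\top$ fixes $E$ pointwise, and $OV\ne V$.

Let $f'(y)=f(Oy)$. This is model (1) with loadings $BO$, the same $W$ and the same $\sigma$. Since $Oe_j=e_j$ for $j\in\mathcal J$, the densities $f$ and $f'$ have the same marginal on $\mathcal J$. For the same reason, $\partial_j\log f'(y)=(\partial_j\log f)(Oy)$.

By (6), the gradient of $\partial_j\log f$ is
$$
H(y)e_j=-\sigma^{-2}e_j+\sigma^{-4}T_0e_j+(H(y)-H(0))e_j\in E .
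$$
So $\partial_j\log f$ is constant along $w$, and $\partial_j\log f'=\partial_j\log f$. Therefore $f'/f$ does not depend on $y_{\mathcal J}$.

Let all the variables outside $\mathcal J$ be observed together or missing together. They are observed with probability $\pi=f'/(f+f')$ in the first model, and $\pi'=f/(f+f')$ in the second. Neither probability depends on $y_{\mathcal J}$. The complete rows have the same density $f\pi=f'\pi'$. The incomplete rows have density $f_{\mathcal J}-\int f\pi\,dy_{-\mathcal J}$ in both models.

If $s=g=0$, the same construction works with any reflection that moves $V$. ∎

## Appendix D. Proofs for Section 3

### D.1 Proof of Theorem 5

Take $B$ as in Lemma 11.

**Step 1: the regression function.** Fix $j\in\mathcal J$ and put $Q^+=Q\times[-1,1]$. Since $\pi(y^{j\leftarrow t})=\pi(y)$, the recorded points have density proportional to $\pi(y)\{f(y)+f(y^{j\leftarrow t})\}$ on $Q^+$. By A3, this density lies between two positive constants. Moreover,
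$$
\eta_j(y,t):=\mathbb P(Z=1\mid y,t)=\frac{f(y)}{f(y)+f(y^{j\leftarrow t})}.
$$
This function is real-analytic near $Q^+$ and bounded away from $0$ and $1$ on $Q^+$.

We have $\operatorname{logit}\eta_j=\log f(y)-\log f(y^{j\leftarrow t})$. The second term does not depend on $y_j$, so it integrates to zero against $\nabla\partial_j\psi_l$. Two integrations by parts give
$$
m_{jl}:=\tfrac12\int_{Q^+}(\nabla\partial_j\psi_l)\operatorname{logit}\eta_j=\int\psi_l(y)\,H(y)e_j\,dy .
$$

**Step 2: estimation of the $m_{jl}$.** This is a standard series argument [19], which we give in full. We drop the index $j$. Let $\Phi$ be the vector of the $K=(k+1)^{p+1}$ tensor Legendre polynomials, orthonormal in $L^2(Q^+)$. It satisfies $|\Phi|\le K$ on $Q^+$.

Let $x_1,\dots,x_{n'}$ be the recorded points, so that $n'/n$ tends to a positive limit. Let $\hat S=n'^{-1}\sum_i\Phi(x_i)\Phi(x_i)^\top$. Given $n'$, the mean squared Frobenius distance from $\hat S$ to its expectation is at most $K^4/n'$. The design density is bounded below. So there is $a>0$ such that the event $\mathcal E=\{n'\ge an,\ \hat S\succeq aI\}$ has probability tending to one.

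A function analytic near a cube is approximated geometrically fast by polynomials. Hence $\|\eta-\beta^\top\Phi\|_\infty\le Ce^{-ck}$ for some $\beta$, and this bound is smaller than any power of $1/n$. On $\mathcal E$, the least squares coefficients satisfy
$$
\hat\beta-\beta=\hat S^{-1}\frac1{n'}\sum_i\Phi(x_i)\{Z_i-\eta(x_i)\}+O(Ke^{-ck}).
$$
Given the design, the first term is centered, with covariance at most $\hat S^{-1}/n'\preceq I/(a^2n)$. Write $\tilde\eta=\hat\beta^\top\Phi$. On $\mathcal E$, for every $w\in L^2(Q^+)$,
$$
\mathbb E\Big[\Big(\int w\,(\tilde\eta-\eta)\Big)^2\,\Big|\,\text{design}\Big]\le\frac{C\|w\|_2^2}n,\qquad 
\mathbb E\big[\|\tilde\eta-\eta\|_\infty^2\,\big|\,\text{design}\big]\le\frac{CK^3}n. \tag{9}
$$
As $K$ is polylogarithmic in $n$, the clipping is inactive with probability tending to one. Uniformly on $Q^+$,
$$
\operatorname{logit}\hat\eta-\operatorname{logit}\eta=\frac{\tilde\eta-\eta}{\eta(1-\eta)}+O_{\mathbb P}(K^3/n).
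$$
Apply (9) to the coordinates of $\nabla\partial_j\psi_l/\{\eta(1-\eta)\}$ and sum over $l$. Since $\sum_l\|\psi_l\|_{C^2}^2<\infty$,
$$
\sum_{l\ge0}|\hat m_{jl}-m_{jl}|^2=O_{\mathbb P}(1/n). \tag{10}
$$

**Step 3: estimation of $N$.** Let $M=\sum_{l\ge1}m_{j_1l}m_{j_1l}^\top$. For $l\ge1$ we have $\int\psi_l=0$, so $m_{j_1l}\in N$.

Conversely, suppose $Mu=0$. Then $u^\top H(y)e_{j_1}$ is uncorrelated with every polynomial under the density $\psi_0$. It is therefore constant on $\{\psi_0>0\}$, and hence on $\mathbb R^p$ by analyticity. By G1 and Lemma 10(ii), $u\in N^\perp$. So the range of $M$ is exactly $N$.

By (10), the matrix in step 4 of the algorithm is within $O_{\mathbb P}(n^{-1/2})$ of $M$. Weyl's inequality shows that the threshold $n^{-1/4}$ selects $\dim N$ eigenvectors with probability tending to one. The Davis–Kahan theorem then gives $\|P_{\hat N}-P_N\|=O_{\mathbb P}(n^{-1/2})$.

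**Step 4: estimation of $\sigma^2$ and $V$.** Let $\lambda_0=\sigma^{-2}$, and let $E_{\mathcal J}$ be the matrix with columns $e_j$, $j\in\mathcal J$. Since $m_{j0}-H(\alpha)e_j\in N$, the population version of $\hat A(\lambda)$ is
$$
A(\lambda)=(I-P_N)\big\{(\lambda-\lambda_0)I+\sigma^{-4}T_0\big\}E_{\mathcal J}.
$$
By (10) and Step 3, $\|\hat A(\lambda)-A(\lambda)\|\le\delta_n(1+|\lambda|)$ for all $\lambda$, with $\delta_n=O_{\mathbb P}(n^{-1/2})$.

By G3, the range of $A(\lambda_0)$ is $V\cap N^\perp$, of dimension $g<s$. So the $s$th singular value of $A(\lambda_0)$ is zero. On the other hand,
$$
P_{V^\perp}A(\lambda)=(\lambda-\lambda_0)P_{V^\perp}E_{\mathcal J}.
$$
By G2, the $s$th singular value of $A(\lambda)$ is therefore at least $c|\lambda-\lambda_0|$ for some $c>0$.

When $\delta_n<c/2$, the minimizer $\hat\lambda$ exists and satisfies
$$
c\,|\hat\lambda-\lambda_0|\le\delta_n(2+|\hat\lambda|+\lambda_0).
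$$
Hence $|\hat\lambda-\lambda_0|=O_{\mathbb P}(n^{-1/2})$, and $\|\hat A(\hat\lambda)-A(\lambda_0)\|=O_{\mathbb P}(n^{-1/2})$.

By Weyl's inequality and Wedin's theorem, the threshold in step 6 selects $g$ singular vectors with probability tending to one. Their span is within $O_{\mathbb P}(n^{-1/2})$ of $V\cap N^\perp$, and it is orthogonal to $\hat N$. Adding the two projectors concludes the proof. ∎

### D.2 Proof of Proposition 6

Give the signal laws the weak topology, and the mechanisms the weak-$*$ topology of $L^\infty$. Both classes of mechanisms are compact, by the Banach–Alaoglu and Arzelà–Ascoli theorems respectively. So $\Theta$ is compact and metrizable.

By Scheffé's lemma, $(G,\Psi)\mapsto f$ is continuous into $L^1$. Hence the measure $f\pi\,dy$ depends continuously on the model, for the bounded Lipschitz distance.

Almost surely, the empirical measure converges to the true $f\pi\,dy$, and therefore so does $\hat f\hat\pi\,dy$. Every limit point $(f',\pi')$ of the estimator thus satisfies $f'\pi'=f\pi$. It has a bounded signal and satisfies A1 and A2, so $f'=f$ by Theorem 2(d). By compactness, $\hat f\to f$ in $L^1$. ∎
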